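\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{property}{Property}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Paths, sheets and topological dimension\\ in fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} We determine the phases of the topological
dimension of $M$-adic fractal percolation in $[0,1]^d$. A comparison
with site percolation gives a computable sequence that increases to
the critical value $p_k$ for dimension at least $k$. It also shows
that dimension $k$ is already attained at $p_k$.

We prove that $p_{d-1}$ equals the critical value $p_s$ for sheet
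crossings of the cube, and that $p_{k+1}-p_k\geq 1-p_s>0$. For all
$M\geq2$ and $d\geq3$, sheets cross the cube with positive
probability at $p_s$, and paths appear strictly earlier than sheets.
These two statements were known for large $M$.

\section{Introduction}

Mandelbrot's fractal percolation \cite{Mandelbrot} is a random
compact set with cubical holes at all scales. We describe it
informally here and fix the notation in Section \ref{sec_lower}.
Take integers $M,d\geq2$ and a number $p\in[0,1]$. Cut $K_0=[0,1]^d$
into $M^d$ congruent closed cubes and keep each one independently
with probability $p$. The cubes that are kept form $K_1$. Treating
each of them in the same way produces $K_2$, and so on. The object of
interest is $K=\bigcap_nK_n$, which is nonempty with positive
probability exactly when $p>M^{-d}$.

Consider the faces $\{x_1=0\}$ and $\{x_1=1\}$ of the cube. Let
$\theta(p)$ be the probability that a connected component of $K$
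meets both. This is traditionally called a path crossing. Let
$\sigma(p)$ be the probability of a \emph{sheet} crossing, meaning
that $K$ meets every curve in the cube from one of these faces to
the other. Writing $\dim$ for topological dimension, put
$$
p_c=\inf\{p:\theta(p)>0\},\qquad p_s=\inf\{p:\sigma(p)>0\},
$$
$$
p_k=\inf\{p:\Pb(\dim K(p)\geq k)>0\},\qquad 1\leq k\leq d.
$$

In the plane, $p_c$, $p_s$ and $p_1$ coincide. Chayes, Chayes and
Durrett \cite{CCD} proved in 1988 that $p_c<1$ and $\theta(p_c)>0$;
see also Dekking and Meester \cite{DM}. The case $d=3$ was taken up
in 1991 by Chayes, Chayes, Grannan and Swindle \cite{CCGS}. They
obtained discontinuity results for paths and for sheets, but these do
not cover crossings of the unit cube itself (see \cite{BC08}). Later
progress on the unit cube needed a large subdivision index. Falconer
and Grimmett \cite{FG} and Orzechowski \cite{Orz} found the limits of
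$p_c$ and $p_s$ as $M\to\infty$, from which it follows that $p_c<p_s$
if $d\geq3$ and $M$ is large \cite{Orz}. In 2008 Broman and Camia
\cite{BC08} proved $\theta(p_c)>0$ and $\sigma(p_s)>0$, again for
large $M$. In 2010 they showed for all $M$ and $d$ that nontrivial
components are present at $p_1$ \cite{BC10}. As far as we know, it has
remained open whether $\sigma(p_s)>0$ and $p_c<p_s$ hold for every
$M$, even for $d=3$. We know of no results on the nature or the
distinctness of the transitions at $p_2,\ldots,p_{d-2}$.

In this paper we answer these questions. The starting point is an
idea that Don \cite{Don} used to bound $p_c$ in the plane: postpone
the removal of squares for many steps, give each square a type that
depends on $n$ further steps, and regard the types as site
percolation. We construct types that detect topological dimension.
For fixed $k$, let $\pi_n(p)$ be the probability of the bad type,
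defined in Section \ref{sec_types}.

\begin{theorem}\label{thm_coupling}
Let $1\leq k\leq d$. If $\pi_n(p)\leq3^{-d}$ for some $n\geq1$, then
$p<p_k$.
\end{theorem}

The criterion is met whenever $\dim K<k$ a.s., so it also decides
what happens at $p_k$. In Section \ref{sec_sheets} we relate
dimension $d-1$ to sheets by studying chains of holes. In Section
\ref{sec_gaps} we use these chains to separate the critical values.
The outcome is the following.

\begin{theorem}\label{thm_main}
For all $M\geq2$ and $d\geq2$:
\begin{enumerate}
\item $p_s=p_{d-1}<1$ and $\sigma(p_s)>0$.
\item $M^{-d}<p_1<p_2<\cdots<p_d=1$, and
$$
p_{k+1}-p_k\geq1-p_s,\qquad 1\leq k\leq d-1.
$$
If $p_k\leq p<p_{k+1}$, then $\dim K=k$ a.s.\ on $\{K\neq\emptyset\}$.
\item $p_1\leq p_c\leq1-(d-1)(1-p_s)$. In particular $p_c<p_s$ if
$d\geq3$.
\end{enumerate}
\end{theorem}

\section{Lower bounds for $p_k$}\label{sec_lower}

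This section begins with the facts about site percolation and
dimension that we need. We then define the types and prove Theorem
\ref{thm_coupling}. Finally we show that the resulting lower bounds
converge to $p_k$.

Distances and diameters refer to the maximum norm unless stated
otherwise. A cube of \emph{level} $j$ is a set $M^{-j}(z+[0,1]^d)$
with $z\in\Z^d$. Give all cubes of level at least $1$ in $\R^d$
independent labels, uniform on $[0,1]$. A cube is a \emph{hole} (at
parameter $p$) if its label exceeds $p$. Let $F_{m,n}(p)$ be the union
of the cubes of level $m+n$ in $[0,1]^d$ that are not contained in a
hole of level $m+1,\ldots,m+n$. This is the \emph{delayed} fractal
percolation of \cite{Don}. Put $F_m=\bigcap_nF_{m,n}$, so that
$K_n=F_{0,n}$ and $K=F_0$. All these sets grow with $p$. Moreover:
\begin{itemize}
\item $K\subseteq F_m$, and $F_m$ is a union of $M^{dm}$ independent
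scaled copies of $K$.
\item $K=F_m$ if $[0,1]^d$ contains no hole of level at most $m$. This
event is independent of $F_m$, and has positive probability if $p>0$.
\end{itemize}

\subsection{Site percolation and dimension}

Call two sites of $\Z^d$ neighbours if they are at distance $1$, so
that every site has $3^d-1$ neighbours.

\begin{property}\label{prop_site}
Let the sites of a box of side $L$ be bad independently with
probability $\pi<1/(3^d-1)$. The probability that some cluster of bad
sites has diameter greater than $\sqrt L$ tends to $0$ as
$L\to\infty$.
\end{property}

Indeed, the expected number of bad self-avoiding paths with
$t=\lceil\sqrt L\,\rceil$ steps is at most $L^d((3^d-1)\pi)^t$.

A family of sets has \emph{order at most $k$ on $X$} if no point of
$X$ belongs to more than $k$ of them. The following is standard, see
\cite[Chapter 1]{Engelking} or \cite{HW}.

\begin{property}\label{prop_dim}
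For compact $X\subseteq\R^d$ and $k\geq1$ the following are
equivalent.
\begin{enumerate}
\item[(i)] $\dim X\leq k-1$.
\item[(ii)] For each $\varepsilon>0$, finitely many open sets of
diameter less than $\varepsilon$ cover $X$ with order at most $k$ on
$X$.
\item[(iii)] For each finite open cover $(U_r)$ of $X$ there are
compact sets $C_r\subseteq U_r$ with union $X$ and order at most $k$.
\end{enumerate}
The dimension of a finite union of compact sets is the largest of
their dimensions. Also, $\dim X=d$ if and only if $X$ has an interior
point.
\end{property}

In (iii), compactness gives $\delta>0$ such that the open
$\delta$-neighbourhoods of the $C_r$ still lie in the $U_r$ and have
order at most $k$ on all of $\R^d$.

\subsection{Classifying realizations}\label{sec_types}

Fix $k$. A subset of $\R^d$, or of a unit cube, is \emph{$j$-open} if
its complement there is a union of closed faces of cubes of level $j$.
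Faces of all dimensions $0,\ldots,d$ are allowed. A $j$-open set is
also $j'$-open for $j'\geq j$. A \emph{$j$-cover} is a list
$(U_1,\ldots,U_{2^d})$ of $j$-open subsets of $[0,1]^d$ whose union is
$[0,1]^d$. For each $j$ there are finitely many $j$-covers.

\begin{definition}
Let $i\leq j$. A realization \emph{passes the test $(i,j)$} if for
every $i$-cover $(U_r)$ there are $j$-open sets $W_r\subseteq U_r$
that cover $K_j$ with order at most $k$ on $K_j$.
\end{definition}

\begin{definition}
A \emph{schedule} of depth $n$ is a sequence of integers
$$0=n_0\leq n_1\leq\cdots\leq n_{2^d}\leq n.$$
Given a schedule, a realization is \emph{good} if it passes the tests
$(n_{s-1},n_s)$ for $s=1,\ldots,2^d$, and \emph{bad} otherwise. Let
$\pi_n(p)$ be the minimum, over all schedules of depth $n$, of the
probability that the realization is bad.
\end{definition}

The type depends only on $K_0,\ldots,K_n$ and can be found by a finite
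search. Thus $\pi_n$ is the minimum of finitely many computable
polynomials. It is nonincreasing in $n$, and $\pi_n(0)=0$ for
$n\geq1$.

\begin{example}
\emph{For a corner $v$ of $[0,1]^d$, let $U_v$ consist of the points
of the cube at distance less than $1$ from $v$. These sets form a
$0$-cover. If $k=1$ and the test $(0,j)$ is passed, each component of
$K_j$ lies in a single $U_v$, so it cannot join opposite faces. For
$k=1$ our types are therefore close to those of \cite{Don}. For larger
$k$, covers chosen in neighbouring cubes have to fit together. This is
why a good realization must handle every cover that its neighbours
might hand to it.}\hfill$\blacksquare$
\end{example}

\subsection{Comparison with site percolation}

The covers will be fitted together by successive shrinking, as in the
classical proof of the sum theorem for dimension.\medskip

\noindent\textbf{Proof of Theorem \ref{thm_coupling}} We show that
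\begin{equation}\label{eq_criterion}
\pi_n(p)<\frac1{3^d-1}\quad\Longrightarrow\quad
\dim K(p)\leq k-1\ \text{ a.s.}
\end{equation}
This suffices. By (\ref{eq_criterion}), the hypothesis of the theorem
excludes $p=1$. Since $\pi_n$ is continuous, (\ref{eq_criterion}) then
also applies to some parameter larger than $p$.

Fix a schedule that attains $\pi_n(p)$, and let $L=M^m$. After scaling
by $L$, the delayed process consists of independent copies
$(K^z_j)_{j\geq0}$ of fractal percolation in the unit cubes
$B_z=z+[0,1]^d$, where $z\in\{0,\ldots,L-1\}^d$. Give $B_z$ the type of
its copy. The bad cubes form site percolation with parameter
$\pi_n(p)$.

Split the cubes into $2^d$ classes according to $z$ modulo $2$. Cubes
in one class are pairwise disjoint. Start from the sets
$$
U^0_v=v+(-1,1)^d,\qquad v\in\{0,\ldots,L\}^d.
$$
They are $0$-open and cover $[0,L]^d$, and $U^0_v$ meets $B_z$ only if
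$v$ is a corner of $B_z$. For $s=1,\ldots,2^d$ we construct $n_s$-open
sets $U^s_v\subseteq U^{s-1}_v$ that still cover $[0,L]^d$.

Let $B_z$ be a good cube of class $s$. The sets $U^{s-1}_v\cap B_z$,
with $v$ a corner of $B_z$, are a translate of an $n_{s-1}$-cover. The
test $(n_{s-1},n_s)$ supplies $n_s$-open subsets
$W^z_v\subseteq U^{s-1}_v\cap B_z$ of $B_z$ that cover $K^z_{n_s}$ with
order at most $k$ there. Define
$$
U^s_v=U^{s-1}_v\setminus\bigcup_z\bigl(K^z_{n_s}\setminus W^z_v\bigr),
$$
where the union is over the good cubes of class $s$ that have $v$ as a
corner. We removed a union of faces of level $n_s$, so $U^s_v$ is
$n_s$-open. Because cubes of class $s$ are disjoint, a point of one of
these sets $K^z_{n_s}$ belongs to $U^s_v$ exactly when $v$ is a corner
of $B_z$ and the point belongs to $W^z_v$. All other points are
unaffected. Hence the new sets cover $[0,L]^d$, and they have order at
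most $k$ on each of these $K^z_{n_s}$.

Later steps only shrink the sets. The final cover $(U_v)$ therefore
has order at most $k$ on $K^z_n$ for every good cube $B_z$.

Now take the smallest equivalence relation on $\{0,\ldots,L\}^d$ in
which all corners of any one bad cube are equivalent. Replace the sets
$U_v$ in each equivalence class by their union. This does not increase
the order anywhere, and a point of a bad cube lies in just one of the
merged sets. So the merged cover has order at most $k$ on
$\bigcup_zK^z_n=LF_{m,n}$, which contains $LK$.

By Property \ref{prop_site}, with probability tending to $1$ as
$m\to\infty$, all merged sets have diameter at most $\sqrt L+3$.
Scaling back, we find that for each $\varepsilon>0$ there is a.s.\ a
cover of $K$ as in Property \ref{prop_dim}(ii). This proves
(\ref{eq_criterion}).\eop

\subsection{Convergence of the lower bounds}

For $n\geq1$ define
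$$
p_k^n=\max\{p:\pi_n(p)\leq3^{-d}\}.
$$
These numbers are computable and nondecreasing in $n$, and $p_k^n<p_k$
by Theorem \ref{thm_coupling}. To identify their limit we need a
converse of that theorem.

\begin{lemma}\label{lem_converse}
If $\dim K(p)\leq k-1$ a.s., then $\lim_{n\to\infty}\pi_n(p)=0$.
\end{lemma}

\noindent\textbf{Proof} Fix $i$, an $i$-cover $(U_r)$ and a
realization with $\dim K\leq k-1$. Take compact sets $C_r$ as in
Property \ref{prop_dim}(iii). Choose $\delta>0$ so that their
$\delta$-neighbourhoods $N_r$ in $[0,1]^d$ satisfy $N_r\subseteq U_r$
and have order at most $k$. Let $j\geq i$ be so large that
$M^{-j}<\delta/2$ and that $K_j$ lies in the $\delta/2$-neighbourhood
of $K$. Obtain $W_r$ from $[0,1]^d$ by removing each of its cubes of
level $j$ that is not contained in $N_r$. Then $W_r$ is $j$-open, lies
in $N_r$, and contains the $\delta/2$-neighbourhood of $C_r$ in
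$[0,1]^d$. So the $W_r$ cover $K_j$ with order at most $k$.

As there are finitely many $i$-covers, a.s.\ the test $(i,j)$ is
passed for all large $j$. Given $\eta>0$, we can thus choose
$n_1,\ldots,n_{2^d}$ one after another so that each test
$(n_{s-1},n_s)$ fails with probability at most $2^{-d}\eta$. Then
$\pi_n(p)\leq\eta$ for $n\geq n_{2^d}$.\eop

\begin{proposition}\label{prop_convergence}
For $1\leq k\leq d$ we have $\lim_{n\to\infty}p_k^n=p_k$. Moreover,
$\Pb(\dim K(p)\geq k)>0$ if and only if $p\geq p_k$.
\end{proposition}

\noindent\textbf{Proof} Suppose that $\dim K(p)\leq k-1$ a.s. Lemma
\ref{lem_converse} gives $p\leq p_k^n<p_k$ for all large $n$. Applied
to each $p<p_k$, this proves the convergence. It also shows that the
supposition is false for $p\geq p_k$.\eop

\section{Sheets and chains of holes}\label{sec_sheets}

We next identify $p_{d-1}$ with $p_s$. The link is a dichotomy: either
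small holes form only small clusters, or the complement of $K$ is
connected in every domain. Here a \emph{domain} is a nonempty
connected open subset of $\R^d$. We use the following classical
description of dimension $d-1$.

\begin{property}\label{prop_frankl}
A compact set $X\subseteq\R^d$ has dimension at most $d-2$ if and only
if it has empty interior and $D\setminus X$ is connected for every
domain $D$.
\end{property}

For necessity see \cite[Chapter IV]{HW}. Sufficiency is due to Frankl
\cite{Frankl} and is a case of Alexandroff's theorem
\cite{Alexandroff}. In modern terms, if $\dim X=d-1$ then
$H_c^{d-1}(X\cap D;\Z)\neq0$ for some open ball $D$, and by Alexander
duality this group is $\tilde H_0(D\setminus X;\Z)$.

\subsection{Short and long chains}

A \emph{chain} is a finite family of holes in $\R^d$ whose union is
connected. We identify it with this union. Let $A_{m,\delta}$ be the
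event that $[0,1]^d$ contains a chain of diameter at least $\delta$
all of whose holes have level greater than $m$.

\begin{definition}
Chains are \emph{short} at $p$ if
$\lim_{m\to\infty}\Pb(A_{m,\delta})=0$ for every $\delta>0$. Otherwise
they are \emph{long}.
\end{definition}

The events $A_{m,\delta}$ decrease in $m$, and their intersection is a
tail event. So if chains are long, Kolmogorov's zero--one law gives
$\delta>0$ such that
\begin{equation}\label{eq_long}
\Pb(A_{m,\delta})=1\qquad\text{for all }m.
\end{equation}
Zero--one laws of this kind are familiar for scale invariant models.
Gao \cite{Gao} uses one in his proof that the critical values of the
Brownian loop soup in $\R^3$ coincide, a result analogous to
Proposition \ref{prop_sheets} below.

For $R>0$, $1\leq i\leq d$ and $\epsilon\in\{-1,1\}^d$, define the
\emph{quadrant}
$$
\Phi(R,i,\epsilon)=\{\xi\in\R^d:\ \epsilon_i\xi_i=R,\ \
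0\leq\epsilon_l\xi_l\leq R\text{ for all }l\}.
$$
The quadrants cover the boundary of $[-R,R]^d$, and the symmetries of
this box permute them transitively.

\begin{lemma}\label{lem_quadrant}
Suppose chains are long. For every integer $R\geq2$ and all
$i,\epsilon$, a.s.\ some chain contained in $[-R,R]^d$ meets both
$[-1,1]^d$ and $\Phi(R,i,\epsilon)$.
\end{lemma}

\noindent\textbf{Proof} Take $\delta$ from (\ref{eq_long}) and $m$
with $\delta M^m>2R$. By scaling, $[0,M^m]^d$ a.s.\ contains a chain of
diameter greater than $2R$. For some $z\in\{0,\ldots,M^m\}^d$ this chain
meets $z+[-1,1]^d$ and the boundary of $z+[-R,R]^d$. Follow successively
intersecting holes from the first set, and stop at the first hole that
meets the second. Every hole used meets $z+(-R,R)^d$, and so is
contained in $z+[-R,R]^d$.

Thus a.s.\ at least one of finitely many images of the event in the
lemma, under lattice translations and symmetries, occurs. These events
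have the same probability $a$ and are increasing in the set of holes.
If there are $r$ of them, Harris' inequality \cite{Grimmett} gives
$(1-a)^r\leq0$. Hence $a=1$.\eop

Quadrants allow us to steer chains, in the manner of Grimmett and
Marstrand \cite{GM}. No sprinkling is needed, because each step
succeeds with probability one.

\begin{lemma}\label{lem_long}
If chains are long at $p$, then $\dim K(p)\leq d-2$ a.s.
\end{lemma}

\noindent\textbf{Proof} Necessarily $p<1$. Let $\hat K\supseteq K$ be
the union of the limit sets constructed in all unit cubes
$z+[0,1]^d$, $z\in\Z^d$. It is closed and misses the interior of every
hole.

Call a point \emph{$M$-adic} if it lies in $M^{-j}\Z^d$ for some $j$. At
each large level such a point belongs to $2^d$ cubes, and these are all
holes with probability $(1-p)^{2^d}$, independently over the levels. So
a.s.\ no $M$-adic point lies in $\hat K$. In particular $\hat K$ is
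nowhere dense. Two holes that intersect share an $M$-adic point, and a
neighbourhood of this point misses $\hat K$. Consequently, if a chain
is contained in a domain $D$, the interiors of its holes lie in a
single component of $D\setminus\hat K$.

Almost surely the conclusion of Lemma \ref{lem_quadrant} also holds
for all $R,i,\epsilon$ after every map $\xi\mapsto v+M^{-m}\xi$ with
$m\geq0$ and $v\in M^{-m}\Z^d$, as there are only countably many cases.
Fix a realization with all these properties. Let $D$ be a domain and
$C$ a component of $D\setminus\hat K$. We claim that $C$ is dense in
$D$.

Suppose not. Since $D$ is connected, some point of $D\cap\overline C$
is a limit of points of $D\setminus\overline C$. Choose
$y\in D\setminus\overline C$ close to that point, and let $x$ be a point
of $\overline C$ nearest to $y$ in the Euclidean norm $|\cdot|$. If $y$
is close enough, then $x\in D$. Put $u=y-x\neq0$. Take $i$ with
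$|u_i|=\|u\|_\infty$, and $\epsilon$ with $\epsilon_lu_l\geq0$ for all
$l$. Fix $s=M^{-j}$, $j\geq0$, so small that
$$
x+[-2s,2s]^d\subseteq D\qquad\text{and}\qquad ds<\|u\|_\infty,
$$
and write $\Phi=\Phi(s,i,\epsilon)$.

Let $v\in C$ be an $M$-adic point within distance $s$ of $x$. As $C$ is
open, there is $m>j$ with $v\in M^{-m}\Z^d$ and
$v+M^{-m}[-1,1]^d\subseteq C$. The case $R=sM^m$ yields a chain in
$v+[-s,s]^d\subseteq D$ that meets both $C$ and $v+\Phi$. The interiors
of its holes lie in $C$, so $\overline C$ meets $v+\Phi$. Letting
$v\to x$, we find $\xi\in\Phi$ with $x+\xi\in\overline C$. But
$$
|y-(x+\xi)|^2=|u|^2-2\langle u,\xi\rangle+|\xi|^2
\leq|u|^2-2s\|u\|_\infty+ds^2<|u|^2,
$$
contrary to the choice of $x$. This proves the claim.

The components of $D\setminus\hat K$ are open, disjoint and dense in
$D$, so there is only one. It is a dense subset of $D\setminus K$,
which is therefore connected as well. Now apply Property
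\ref{prop_frankl}.\eop

\subsection{The critical value for sheets}

\begin{proposition}\label{prop_sheets}
For $p\in[0,1]$ the following are equivalent:
\begin{enumerate}
\item[(a)] $p\geq p_{d-1}$;
\item[(b)] chains are short at $p$;
\item[(c)] $\sigma(p)>0$.
\end{enumerate}
\end{proposition}

\noindent\textbf{Proof} By Proposition \ref{prop_convergence}, (a) means
that $\dim K\geq d-1$ with positive probability. So (a) implies (b) by
Lemma \ref{lem_long}.

Assume (b). Then $p>0$, and $\Pb(A_{m,1})<1$ for some $m$. Suppose that
a curve in the cube joins $\{x_1=0\}$ to $\{x_1=1\}$ and avoids $F_m$.
By compactness it avoids some $F_{m,n}$. The holes of levels
$m+1,\ldots,m+n$ in $[0,1]^d$ that meet the curve then cover it, so
they form a chain and $A_{m,1}$ occurs. Hence $F_m$ has a sheet
crossing with positive probability. The event that there is no hole of
level at most $m$ is independent of $F_m$ and gives $K=F_m$. This
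proves (c).

Finally, let $\dim K\leq d-2$. The open set $(0,1)^d\setminus K$ is
connected by Property \ref{prop_frankl}. Each face of the cube has
dimension $d-1$, so it contains a point outside the closed set $K$. Such
points on opposite faces can be joined by a curve that avoids $K$. Thus
(c) implies (a).\eop

We also need that $p_s<1$. This is known (see \cite{CCGS,Orz}), but a
multiscale inequality of the kind used by Gou\'er\'e \cite{Gouere} gives
a short proof.

\begin{lemma}\label{lem_nontrivial}
Chains are short for some $p<1$.
\end{lemma}

\noindent\textbf{Proof} Let $a_n$ be the probability that some chain of
holes of level at most $n$ lies in $[-2,2]^d$ and meets both $[-1,1]^d$
and the boundary of $[-2,2]^d$. Put $a_n=0$ for $n\leq0$.

Suppose there is such a chain, and that $[-2,2]^d$ contains no hole of
level at most $4$. The chain contains points of norm $5/4$ and $7/4$.
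Choose $v,v'\in M^{-4}\Z^d$ within distance $M^{-4}\leq1/16$ of these
points. The boxes $v+M^{-4}[-2,2]^d$ and $v'+M^{-4}[-2,2]^d$ are
disjoint. The chain has diameter at least $1$, so it leaves both.
Stopping it as in Lemma \ref{lem_quadrant}, we see that a scaled copy of
the event defining $a_{n-4}$ occurs in each box. These two events are
independent. Hence there is $b=b(M,d)\geq1$ with
$$
a_n\leq b(1-p)+b\,a_{n-4}^2 .
$$
For $1-p=1/(4b^2)$, induction gives $a_n\leq1/(2b)$ for all $n$. The
conclusion of Lemma \ref{lem_quadrant} therefore fails for $R=2$, and
chains are short.\eop

\begin{corollary}\label{cor_sheets}
We have $p_s=p_{d-1}<1$ and $\sigma(p_s)>0$. Chains are short at every
$p\geq p_s$.
\end{corollary}

\noindent\textbf{Proof} Combine Proposition \ref{prop_sheets} and Lemma
\ref{lem_nontrivial}.\eop

\section{Separating the critical values}\label{sec_gaps}

For an interval $I\subseteq[0,1]$, an \emph{$I$-cube} is a cube whose
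label lies in $I$. If $I$ has length $1-p_s$, the family of $I$-cubes
has the same law as the family of holes at $p_s$. By Corollary
\ref{cor_sheets}, chains of $I$-cubes are short. We draw two
consequences from this.

\subsection{One dimension at a time}

The next proof is a finite version of the Menger--Urysohn addition
theorem \cite{HW}, by which adding a zero-dimensional set raises the
dimension by at most one.

\begin{proposition}\label{prop_gap}
For $1\leq k\leq d-1$ we have $p_{k+1}\geq p_k+1-p_s$.
\end{proposition}

\noindent\textbf{Proof} Let $p<p_k$ and put $q=p+1-p_s$. Since
$p_k\leq p_{d-1}=p_s$, we have $q<1$. It is enough to show that
$\dim K(q)\leq k$ a.s.

Let $I=(p,q]$ and $\varepsilon>0$. Choose $m$ such that, with
probability at least $1-\varepsilon$, every chain in $[0,1]^d$ of
$I$-cubes of level greater than $m$ has diameter less than
$\varepsilon$. Assume that this event occurs.

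The set $F_m(p)$ is a finite union of copies of $K(p)$, so a.s.\ its
dimension is at most $k-1$. By Property \ref{prop_dim} and the remark
after it, $F_m(p)$ is covered by a finite family $\mathcal U$ of open
sets of diameter less than $\varepsilon$ that has order at most $k$ on
$\R^d$. By compactness, $\mathcal U$ covers $F_{m,n}(p)$ for some $n$.

Let $S$ be the union of the $I$-cubes of levels $m+1,\ldots,m+n$ in
$[0,1]^d$. A cube that is kept in $F_{m,n}(q)$ but not in $F_{m,n}(p)$
lies in one of these $I$-cubes. Therefore
$$
K(q)\subseteq F_{m,n}(q)\subseteq F_{m,n}(p)\cup S.
$$
The components of $S$ are finitely many disjoint compact sets of
diameter less than $\varepsilon$. Surround them by disjoint open sets of
diameter less than $\varepsilon$, and add these to $\mathcal U$. The
result covers $K(q)$ with order at most $k+1$. Such a cover exists with
probability at least $1-\varepsilon$. Letting $\varepsilon\downarrow0$
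and using Property \ref{prop_dim}(ii) completes the proof.\eop

\subsection{Paths come before sheets}

A bound on $p_1$ does not by itself produce a crossing of the unit cube.
For that we use the $d$-dimensional Hex theorem of Gale \cite{Gale}.

\begin{property}\label{prop_hex}
Colour the cubes of level $j$ in $[0,1]^d$ with colours $1,\ldots,d$.
For some $i$, the union of the cubes of colour $i$ has a component that
meets both $\{x_i=0\}$ and $\{x_i=1\}$.
\end{property}

\begin{proposition}\label{prop_paths}
If $p=1-(d-1)(1-p_s)$, then $\theta(p)>0$.
\end{proposition}

\noindent\textbf{Proof} Summing Proposition \ref{prop_gap} over $k$
gives $p\geq p_1>0$. Divide $(p,1]$ into intervals $I_2,\ldots,I_d$ of
length $1-p_s$. Choose $m$ such that the following has probability at
least $1/2$: for each $i\geq2$, every chain in $[0,1]^d$ of $I_i$-cubes
of level greater than $m$ has diameter less than $1$. Assume that this
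event occurs.

Fix $n$ and colour the cubes of level $m+n$ in $[0,1]^d$. Those kept in
$F_{m,n}(p)$ get colour $1$. Any other cube lies in an $I_i$-cube of
level in $\{m+1,\ldots,m+n\}$ for some $i\geq2$, and gets one such
colour $i$. A crossing in a colour $i\geq2$ would give a chain of
$I_i$-cubes of diameter $1$. So by Property \ref{prop_hex}, $F_{m,n}(p)$
contains a continuum that joins $\{x_1=0\}$ to $\{x_1=1\}$.

This holds for all $n$, and a subsequential Hausdorff limit of these
continua is a crossing continuum in $F_m(p)$. Requiring in addition that
there be no hole of level at most $m$, we get $\theta(p)>0$.\eop

\section{The phase diagram}

It remains to pass from positive probability to almost sure statements
and to collect the results.\medskip

\noindent\textbf{Proof of Theorem \ref{thm_main}} Part 1 is Corollary
\ref{cor_sheets}.

For part 2, note that $K$ is a.s.\ empty at $p=M^{-d}$, so $p_1>M^{-d}$
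by Proposition \ref{prop_convergence}. For $p<1$ the set $K$ a.s.\ has
empty interior, so $p_d=1$. The gaps come from Proposition
\ref{prop_gap}, and they are positive by part 1.

Now let $p_k\leq p<p_{k+1}$. Then $\dim K\leq k$ a.s. By Proposition
\ref{prop_convergence}, $t=\Pb(\dim K\leq k-1)$ is less than $1$. By
Property \ref{prop_dim}, we have $\dim K\leq k-1$ exactly when this bound
holds for the copy of $K$ in each cube kept at the first step. Hence
$$
t=(1-p+pt)^{M^d}.
$$
The right-hand side is the offspring generating function of the
branching process of kept cubes. Its only fixed point in $[0,1)$ is the
extinction probability, so $t=\Pb(K=\emptyset)$. Since
$\dim\emptyset=-1$, it follows that $\dim K=k$ a.s.\ on
$\{K\neq\emptyset\}$.

For part 3, a crossing component has dimension at least $1$, which gives
$p_1\leq p_c$. The upper bound is Proposition \ref{prop_paths}. For
$d\geq3$ it gives $p_c\leq2p_s-1<p_s$.\eop

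\begin{example}
\emph{Let $d=3$ and $M\geq2$, and condition on $K\neq\emptyset$. For
$M^{-3}<p<p_1$ the set $K$ is totally disconnected. For $p_1\leq p<p_s$
it has dimension $1$ and separates no domain. For $p_s\leq p<1$ it has
dimension $2$, and it separates opposite faces of the cube with positive
probability. The middle phase is at least as long as the last one. It
contains the nonempty interval $[2p_s-1,p_s)$, on which the cube is
crossed by paths with positive probability but a.s.\ not by
sheets.}\hfill$\blacksquare$
\end{example}

Our argument does not decide whether $p_c=p_1$ for $d\geq3$, nor whether
$\theta(p_c)>0$ for small $M$. Lemma \ref{lem_long} depends on the fact
that a chain can be continued from the interior of its last hole, and a
continuum in $K$ offers no such interior.

\end{document}
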